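\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{\mathbb Z}
\newcommand{\re}{\mathbb R}
\newcommand{\black}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf The optimal multiplicity of equivariant maps \\ to cubical shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\z)$ be a minimal system of mean dimension $d$ and let $k>d$ be an integer.
We show that the fibers of a generic equivariant map $X\to([0,1]^k)^\z$ have at most $P$ points,
where $P$ is the largest prime power not exceeding $\frac{k}{k-d}$. For all $k$ and $d$ we construct
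a minimal system on which no equivariant map does better. Thus the expected Hurewicz bound
$[\frac{k}{k-d}]$ is optimal if and only if it is a prime power.
\\\\
{\bf Keywords:} Mean Dimension, Finite-to-one Maps, Topological Tverberg Problem
\\
{\bf Math. Subj. Class.:} 37B05 (54F45, 55M20)
\end{abstract}

\section{Introduction}

By a theorem of Hurewicz \cite[p. 124]{kuratowski}, a generic map from a $d$-dimensional compact metric space
to $[0,1]^k$, $k>d$, is at most $[\frac{k}{k-d}]$-to-one, where $[t]$ is the integer part of $t$.
Levin \cite{levin} took up the corresponding question for a minimal system $(X,\z)$ with $\mdim X=d$
and the equivariant maps
$$f^\z:X\to([0,1]^k)^\z,\qquad f^\z(x)=(f(x+z))_{z\in\z},$$
induced by maps $f:X\to[0,1]^k$. Here $x+z$ is the image of $x$ under $z\in\z$; every equivariant map
to the shift has this form. He bounded the fibers of a generic $f^\z$ by $[\frac{k}{k-d}]\frac{k}{k-d}$
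and suggested that $[\frac{k}{k-d}]$ should be the correct value.
Gutman and Wang \cite{gutman-wang} recently constructed maps satisfying the bound $[\frac{k}{k-d}]$
for all systems with the marker property. They also report that the genericity of such maps follows from a work
cited there as [GLLM26], which we have not seen.

It turns out that the correct value can be smaller, and that it depends on arithmetic.
For $t\geq1$ let $P(t)$ be the largest prime power not exceeding $t$, with $1$ counted as a prime power.

\begin{theorem}
\label{main}
Let $(X,\z)$ be a minimal system on a compact metric space, $d=\mdim X$, and let $k>d$ be an integer.
Then for almost every $f:X\to[0,1]^k$ no fiber of $f^\z$ has more than $P(\frac{k}{k-d})$ points.
\end{theorem}

\begin{theorem}
\label{sharp}
For every integer $k\geq1$ and every real $0\leq d<k$ there is a minimal system $(X,\z)$ with $\mdim X=d$ such that
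every equivariant map $X\to([0,1]^k)^\z$ has a fiber with at least $P(\frac{k}{k-d})$ points.
\end{theorem}

These theorems determine the optimal bound for all $k$ and $d$, both for generic maps and for the best possible map.
For $k=1$ and $d=5/6$, for instance, the bound of \cite{levin} is $36$, that of \cite{gutman-wang} is $6$, and the optimal one is $5$.
The difference $[t]-P(t)$ is unbounded, since the prime powers have density zero.

The range $k>2d$ of Theorem \ref{main} is the embedding theorem of Gutman and Tsukamoto \cite{gutman-tsukamoto}
in the generic form of \cite{levin}; see \cite{gqt,naryshkin,gutman-liu,shi} for its extensions.
The case $k=2d$ of Theorem \ref{sharp} is the example of Lindenstrauss and Tsukamoto \cite{lt}.

The improvement also holds under the hypothesis of \cite{gutman-wang}.

\begin{theorem}
\label{marker}
Let $(X,\z)$ have the marker property, $d=\mdim X$, and let $k>d$ be an integer. Then there is an equivariant map
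$X\to([0,1]^k)^\z$ none of whose fibers has more than $P(\frac{k}{k-d})$ points.
\end{theorem}

In Theorem \ref{marker} such maps need not be generic, as we show at the end of Section \ref{proof-main}.
The marker property cannot be weakened to freeness, because of the example of Dranishnikov and Levin \cite{dl}.

The prime powers come from the topological Tverberg problem. To prove Theorems \ref{main} and \ref{marker} we start with a map
satisfying Hurewicz's bound. If the maximal size $s$ of its fibers is not a prime power, then a theorem of
Avvakumov, Karasev and Skopenkov \cite{aks}, which strengthens a result of \"Ozaydin \cite{ozaydin}, shows that two real functions suffice to split
all the well separated $s$-point fibers, however large the dimension of the set of such fibers is.
Two numbers are so little information that they can be recorded at a sparse set of times reserved in advance.
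The idea of reserving a small part of the signal for auxiliary data is familiar from embedding theorems \cite{gqt,naryshkin}.

We need Hurewicz's bound in a relative form. We claim no priority for this bound, but we give a short complete proof,
using the two tools brought together in \cite{levin}: Kolmogorov's covers and Lindenstrauss' level functions.
Theorem \ref{sharp} develops the example of \cite{lt}. The triod used there is replaced by a star with more legs, and the sphere
is replaced by a join of chessboard complexes, as in the colored Tverberg theorem of \v Zivaljevi\'c and Vre\'cica \cite{zv}.

Sections \ref{notations} and \ref{mean} fix the notation and recall mean dimension.
Sections \ref{level} and \ref{kolmogorov} treat level functions and Kolmogorov's covers, and Section \ref{hurewicz} derives Hurewicz's bound from them.
Section \ref{tverberg} states the results that we quote from equivariant topology.
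Theorems \ref{main} and \ref{marker} are proved in Section \ref{proof-main}, and Theorem \ref{sharp} in Section \ref{proof-sharp}.

\section{Notations}
\label{notations}

All maps are continuous, and all systems are $\z$-actions on non-empty compact metric spaces.
As in \cite{levin}, actions are written additively, and $A+z$, ${\cal A}+z$ are the translates of a set $A$ and of a collection $\cal A$.
We write ${\cal A}\vee{\cal B}$ for the collection of the non-empty sets $A\cap B$ with $A\in\cal A$, $B\in\cal B$.
The largest number of elements of $\cal A$ with a common point is $\ord\cal A$, and
the supremum of the cardinalities of the fibers of a map $\pi$ is $\mult\pi$.

The space $C(X,[0,1]^k)$ carries the uniform metric coming from the maximum norm, and ``almost every'' refers to a dense $G_\delta$ subset.
If $Z\subset X^s$ is compact, then the set
$${\cal G}(Z)=\{f: \text{no }(x_1,\dots,x_s)\in Z\text{ satisfies }f^\z(x_1)=\dots=f^\z(x_s)\}$$
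is open, because its complement is the projection of a closed subset of $C(X,[0,1]^k)\times Z$.
The $s$-tuples of distinct points form a $\sigma$-compact set. Hence the maps $f$ with $\mult f^\z<s$ form a $G_\delta$ set.

For $A\subset X$ let $\nu_l(A,x)$ be the number of integers $0\leq z<l$ with $x+z\in A$.
An estimate holds {\bf for large $l$} if it holds for all $x\in X$ and all $l\geq l_0$, with $l_0$ independent of $x$.
A set $A$ is {\bf $N$-sparse} if $A,A+1,\dots,A+(N-1)$ are disjoint. In this case $\nu_l(A,x)\leq l/N+1$.
A closed $N$-sparse set has an $N$-sparse open neighborhood.

A {\bf marker} is an open set that meets every orbit. By compactness, a marker contains the closure of a smaller marker,
and there is $L$ such that it meets every orbit segment $x,x+1,\dots,x+(L-1)$.
A system has the {\bf marker property} \cite{gutman} if it has an $N$-sparse marker for every $N$. Such a system is free.
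In a minimal system all non-empty open sets are markers, so an infinite minimal system has the marker property.

\section{Mean dimension}
\label{mean}

Let $D(\epsilon,q)$ be the least $n$ for which $X$ has a finite open cover $\cal U$ with $\ord{\cal U}\leq n+1$ and
$\mesh({\cal U}+z)<\epsilon$ for $0\leq z<q$. Gromov's mean dimension is
$$\mdim X=\sup_{\epsilon>0}\ \lim_{q\to\infty}D(\epsilon,q)/q,$$
see \cite{lw}. We use two standard estimates.

(M1) Suppose that every fiber $A$ of a map from $X$ to a compact metric space $Y$ satisfies $\diam(A+z)<\epsilon$ for $0\leq z<q$.
Then $D(\epsilon,q)\leq\dim Y$, as one sees by pulling back a fine cover of $Y$.

(M2) Suppose that $X$ contains a copy of $[0,1]^m$ such that any points $x,y$ on opposite faces satisfy
$\dist(x+z,y+z)\geq\epsilon$ for some $0\leq z<q$. Then $D(\epsilon,q)\geq m$ by Lebesgue's covering theorem.

\section{Lindenstrauss' level functions}
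\label{level}

In this section $(X,\z)$ has the marker property. Given a marker $U$, take a map $\phi:X\to[0,1]$ that equals $1$ outside $U$ and
vanishes on a smaller marker. Lindenstrauss' level function \cite{lindenstrauss} is
$$\xi(x)=\sum_{n\geq0}\phi(x)\phi(x-1)\cdots\phi(x-n).$$
All but finitely many terms vanish identically, so $\xi$ is continuous. Since $\xi(x+1)=\phi(x+1)(\xi(x)+1)$,
we have $\xi(x+1)=\xi(x)+1$ whenever $x+1\notin U$.
This yields the following form of Niu's uniform Rokhlin property \cite{niu}.

\begin{proposition}
\label{tower}
For every integer $q\geq1$ and $0<\eta<1$ there is a closed $q$-sparse set $B$ such that
$R=X\setminus\bigcup_{0\leq i<q}(B+i)$ satisfies $\nu_l(R,x)\leq\eta l$ for large $l$.
\end{proposition}
{\bf Proof.}
Choose $(1-\eta/2)/q<\alpha'<\alpha<1/q$ with $\alpha$ irrational, and let $J=[0,\alpha']\subset\re/\z$.
The arcs $J+i\alpha$, $0\leq i<q$, are disjoint. By uniform equidistribution there is a constant $c$ such that, for every $n$,
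any $n$ consecutive points of an orbit of the rotation by $\alpha$ include at least $(1-\eta/2)n/q-c$ points of $J$.

Take $N$ with $q(c+q)/N<\eta/2$, an $N$-sparse marker $U$ and its level function $\xi$. Put
$$B=\{x:\ \alpha\xi(x)\bmod 1\in J\ \text{ and }\ x+1,\dots,x+q\notin U\}.$$
This set is closed. If $x\in B$ and $0<i<q$, then $\alpha\xi(x+i)\bmod 1\in J+i\alpha$, so $x+i\notin B$. Thus $B$ is $q$-sparse.

Cut an orbit segment of length $l$ just before each visit to $U$. There are at most $l/N+2$ pieces, and along each piece $\xi$ grows by $1$ at every step.
Let $y$ be a point of a piece, not among its last $q$ points, with $\alpha\xi(y)\bmod 1\in J$. Then $y\in B$, and
$y,\dots,y+(q-1)$ are points of the piece outside $R$. These groups of $q$ points are disjoint for different $y$.
So a piece of length $n$ has at most $\eta n/2+q(c+q)$ points in $R$. Therefore
$\nu_l(R,x)\leq\eta l/2+q(c+q)(l/N+2)\leq\eta l$ for large $l$.
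\black

\begin{proposition}
\label{values}
For every marker $O$ there is a map $\beta:X\to[0,1]$ that vanishes outside $O$ and takes each of the values
$1-4^{-n}$, $n\geq1$, on every orbit.
\end{proposition}
{\bf Proof.}
Every marker $M$ contains two disjoint markers. Indeed, if $M$ meets all orbit segments of length $L$ and $U$ is a $2L$-sparse marker,
intersect $M$ with $\bigcup_{0\leq i<L}(U+i)$ and with $\bigcup_{L\leq i<2L}(U+i)$.

Take a marker $M$ whose closure lies in $O$. By repeated splitting, $M$ contains disjoint markers $M_1,M_2,\dots$.
Let $\beta_0:X\to[0,1]$ be $1$ on $M$ and $0$ outside $O$. For $n\geq1$ let $\beta_n:X\to[0,1]$ be $0$ outside $M_n$ and $1$ on a smaller marker.
Then $\beta=\beta_0-\sum_{n\geq1}4^{-n}\beta_n$ is as required.
\black

\section{Kolmogorov's covers}
\label{kolmogorov}

By a {\bf discrete family} we mean a finite collection $\cal F$ of disjoint closed subsets of $X$. Its {\bf gap} is
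$\gap{\cal F}=X\setminus\bigcup{\cal F}$. If $\cal F$ and ${\cal F}'$ are discrete, then so is ${\cal F}\vee{\cal F}'$, and its gap is
$\gap{\cal F}\cup\gap{\cal F}'$.

We use Kolmogorov--Ostrand covers in the following form: {\it if $\cal U$ is a finite open cover of $X$ with $\ord{\cal U}\leq n+1$, then
for every $m$ there are $m$ discrete families refining $\cal U$ such that each point lies in at most $n$ of their gaps.}
This is Ostrand's theorem \cite{ostrand} applied to the nerve of $\cal U$; see also \cite[Section 6]{levin}.

\begin{proposition}
\label{families}
Let $(X,\z)$ have the marker property, and let $d'>\mdim X$, $\epsilon>0$, $k\geq1$. Then there are discrete families
${\cal A}_1,\dots,{\cal A}_k$ of mesh $<\epsilon$ such that $\sum_j\nu_l(\gap{\cal A}_j,x)\leq d'l$ for large $l$.
\end{proposition}
{\bf Proof.}
Take $d''>\mdim X$ and $0<\eta<1$ with $d''+k\eta<d'$, and take $q$ with $D(\epsilon,q)\leq d''q$.
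Refine a cover realizing $D(\epsilon,q)$ by discrete families ${\cal F}_{i,j}$, $0\leq i<q$, $1\leq j\leq k$, such that each point lies in at most $d''q$ gaps.
With $B$ and $R$ from Proposition \ref{tower}, set
$${\cal A}_j=\{(F\cap B)+i:\ 0\leq i<q,\ F\in{\cal F}_{i,j}\}.$$
This is a discrete family of mesh $<\epsilon$. For $y\in B$ and $0\leq i<q$ we have $y+i\in\gap{\cal A}_j$ exactly when $y\in\gap{\cal F}_{i,j}$.
So a passage $y,\dots,y+(q-1)$ with $y\in B$ contributes at most $d''q$ to the sum.
At most $l/q+2$ passages meet a segment of length $l$, and each visit to $R$ contributes $k$.
Hence the sum is at most $d''(l+2q)+k\eta l\leq d'l$ for large $l$.
\black

The next proposition makes a difference between two points at time $0$ visible at all the times $0,\dots,l-1$,
at the cost of a gap that is rarely visited during these same times.

\begin{proposition}
\label{spread}
Let $V$ be a closed subset of an $N$-sparse open set $O$, and let $l\geq1$. Then there is a discrete family $\cal Q$ such that

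{\rm(i)} $\nu_l(\gap{\cal Q},x)\leq 2l/N+1$ for all $x\in X$;

{\rm(ii)} if $x\in V$, $y\notin O$ and $0\leq z<l$, then no element of $\cal Q$ contains both $x+z$ and $y+z$.
\end{proposition}
{\bf Proof.}
Take a map $b:X\to[0,l]$ equal to $l$ on $V$ and to $0$ outside $O$. For $0\leq z<l$ let ${\cal Q}_z$ consist of the two sets
$\{b\leq z\}+z$ and $\{b\geq z+1\}+z$. Then ${\cal Q}={\cal Q}_0\vee\dots\vee{\cal Q}_{l-1}$ satisfies (ii).

Suppose that $x+t\in\gap{\cal Q}_z$ with $0\leq t<l$, and put $u=t-z$. Then $|u|<l$ and $z<b(x+u)<z+1$.
Hence $x+u\in O$, and $t=u+[b(x+u)]$ is determined by $u$. There are at most $2l/N+1$ such $u$, which proves (i).
\black

\section{Hurewicz's bound}
\label{hurewicz}

\begin{proposition}
\label{relative}
Let $(X,\z)$ have the marker property, $\mdim X=d<k$ and $r=[\frac{k}{k-d}]$. There is $\eta>0$ with the following property.
Let $C\subset X$ be a closed set having an open neighborhood $C'$ with $\nu_l(C',x)\leq\eta l$ for large $l$.
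Then every $f:X\to[0,1]^k$ is a uniform limit of maps $g:X\to[0,1]^k$ with $g|_C=f|_C$ and $\mult g^\z\leq r$.
\end{proposition}
{\bf Proof.}
Put $s=r+1$. Then $s(k-d)>k$, that is, $sd<rk$. Choose $\eta>0$ with $s(d+3k\eta)<rk$, and $N$ with $2s/N<\eta$.

Since the action is free, the $s$-tuples of distinct points are covered by countably many products $Z=V_1\times\dots\times V_s$,
where the $V_i$ are closed subsets of pairwise disjoint $N$-sparse open sets $O_i$.
Let $\cal M$ be the complete space of the maps $X\to[0,1]^k$ that agree with $f$ on $C$.
By Baire's theorem it suffices to show that ${\cal G}(Z)\cap\cal M$ is dense in $\cal M$ for each such $Z$.

Let $g=(g_1,\dots,g_k)\in\cal M$ and $\delta>0$. Choose $\epsilon>0$ so that $g$ sends sets of diameter $<\epsilon$ to sets of diameter $<\delta$.
Take ${\cal A}_1,\dots,{\cal A}_k$ from Proposition \ref{families} with $d'=d+k\eta$.
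Fix $l$ so large that the estimates for the ${\cal A}_j$ and for $C'$ hold, and $s(2l/N+1)\leq\eta l$.
Let ${\cal Q}^i$ be given by Proposition \ref{spread} for $V_i\subset O_i$ and this $l$. The discrete families
$${\cal D}_j={\cal A}_j\vee{\cal Q}^1\vee\dots\vee{\cal Q}^s\vee\{X\setminus C'\}$$
satisfy, for all $x\in X$,
\begin{equation}
\label{count}
\sum_{j=1}^k\nu_l(\gap{\cal D}_j,x)\leq(d+3k\eta)l<rkl/s.
\end{equation}
For each $j$ choose distinct numbers $c_D\in[0,1]$, $D\in{\cal D}_j$, with $|c_D-g_j|<\delta$ on $D$.
The elements of ${\cal D}_j$ miss $C$, so Tietze's theorem gives $\psi\in\cal M$ within $\delta$ of $g$ such that $\psi_j=c_D$ on each $D\in{\cal D}_j$.

Let $(x_1,\dots,x_s)\in Z$. By (\ref{count}) there are fewer than $rkl$ triples $(i,z,j)$ with $0\leq z<l$ and $x_i+z\in\gap{\cal D}_j$.
So one of the $kl$ pairs $(z,j)$ occurs in at most $r-1=s-2$ of them. For this pair, ${\cal D}_j$ covers two points $x_i+z$ and $x_{i'}+z$ with $i\neq i'$.
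As $x_i\in V_i$ and $x_{i'}\notin O_i$, these points lie in different elements of ${\cal D}_j$, and $\psi_j$ separates them.
Thus $\psi\in{\cal G}(Z)$.
\black

\section{Tverberg-type theorems}
\label{tverberg}

The symmetric group $S_s$ acts on $(\re^n)^s$ by permuting the factors. The {\bf diagonal} is the set of the tuples $(v,\dots,v)$.
Whether an equivariant map can avoid the diagonal depends on whether $s$ is a prime power.

\begin{theorem}[Avvakumov--Karasev--Skopenkov \cite{aks}]
\label{aks}
If $s$ is not a prime power, then every finite complex with a free simplicial action of $S_s$ admits an $S_s$-equivariant map
to $(\re^2)^s$ that misses the diagonal.
\end{theorem}

The same conclusion follows for every compact metric space $Z$ with a free action of $S_s$.
Indeed, choose open sets $U_1,\dots,U_n$, each having pairwise disjoint translates, such that the sets $S_sU_i$ cover $Z$.
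An invariant partition of unity subordinate to this cover defines an equivariant map from $Z$ to the join of $n$ copies of $S_s$,
and Theorem \ref{aks} applies to this join.

\begin{theorem}[\"Ozaydin \cite{ozaydin}, Volovikov \cite{volovikov}]
\label{volovikov}
Let $p$ be a prime and let $G=(\z/p)^a$, $a\geq1$, act freely and simplicially on an $(n-1)$-connected finite complex $E$.
Let $W$ be a real representation of $G$ with $\dim W\leq n$ and no non-zero fixed vectors. Then every equivariant map $E\to W$ has a zero.
\end{theorem}

Let $E(s,m)$ be the space of the $m$-tuples of non-negative $s\times(2s-1)$ matrices such that each matrix has at most one non-zero entry in every row and in every column,
and the largest of all the entries in the tuple is $1$. The group $S_s$ acts on it by permuting the rows of all the matrices simultaneously.

\begin{proposition}
\label{coincidence}
If $s\geq2$ is a prime power and $sm>(s-1)n$, then the image of every $S_s$-equivariant map $E(s,m)\to(\re^n)^s$ meets the diagonal.
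\end{proposition}
{\bf Proof.}
Rescaling so that the entries sum to $1$ identifies $E(s,m)$ with the join of $m$ copies of the chessboard complex $\Delta_{s,2s-1}$,
whose simplices are the non-attacking rook placements on an $s\times(2s-1)$ board.
This complex is $(s-2)$-connected \cite{zv,blvz}, so $E(s,m)$ is $(sm-2)$-connected.

Let an elementary abelian group $G$ of order $s$ permute the rows simply transitively. It acts freely on $E(s,m)$, since no column has two non-zero entries.
The orthogonal complement $W$ of the diagonal has no non-zero $G$-fixed vectors, and $\dim W=(s-1)n\leq sm-1$.
Project the given map to $W$ and apply Theorem \ref{volovikov}.
\black

\section{Proof of Theorems \ref{main} and \ref{marker}}
\label{proof-main}

We first split the largest fibers at one scale, then at all scales, and finally store the splitting functions inside the given map.

\begin{proposition}
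\label{one-scale}
Let $\pi:X\to Y$ be a map of compact metric spaces with $\mult\pi\leq s$, where $s$ is not a prime power, and let $\epsilon>0$.
Then there is a map $h:X\to[0,1]^2$ that is non-constant on every fiber of $\pi$ consisting of $s$ points with pairwise distances $\geq\epsilon$.
\end{proposition}
{\bf Proof.}
Let $Z\subset X^s$ be the set of the tuples with $\pi(x_1)=\dots=\pi(x_s)$ and pairwise distances $\geq\epsilon$.
It is compact, $S_s$ acts on it freely, and we may assume that it is non-empty.
By Theorem \ref{aks} and the remark after it, there is a map $\Phi=(\Phi_1,\dots,\Phi_s):Z\to(\re^2)^s$ that misses the diagonal and satisfies
$$\Phi_i(x_{\sigma(1)},\dots,x_{\sigma(s)})=\Phi_{\sigma(i)}(x_1,\dots,x_s),\qquad\sigma\in S_s.$$
Since $\mult\pi\leq s$, each tuple in $Z$ lists an entire fiber. So two tuples with the same first entry differ by a permutation fixing $1$,
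and $\Phi_1$ has the same value on them.

The projection $p$ of $Z$ to the first factor is a quotient map onto the compact set $p(Z)$. Hence $\Phi_1=h\circ p$ for a map $h:p(Z)\to\re^2$.
By equivariance $\Phi(x_1,\dots,x_s)=(h(x_1),\dots,h(x_s))$, and these $s$ values are not all equal.
Extend $h$ over $X$ and rescale it into $[0,1]^2$.
\black

\begin{proposition}
\label{all-scales}
Let $\pi:X\to Y$ be an equivariant map of systems with $\mult\pi\leq r$. Let $\chi_n:X\to[0,1]$, $n\geq1$, be maps that are constant on the fibers of $\pi$
and such that the sets $W_n=\{\chi_n>0\}$ are disjoint markers.
Then there is a map $h:X\to[0,1]^{2r}$ vanishing outside $\bigcup_nW_n$ such that $\mult(\pi,h^\z)\leq P(r)$.
\end{proposition}
{\bf Proof.}
Suppose that $\mult\pi\leq s$ and $s$ is not a prime power. Choose $L_n$ so that $W_n$ meets every orbit segment of length $L_n$.
Choose $\epsilon_n>0$ so that $\dist(x,y)\geq1/n$ implies $\dist(x+z,y+z)\geq\epsilon_n$ for $0\leq z<L_n$.
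Let $u_n:X\to[0,1]^2$ be given by Proposition \ref{one-scale} for $\pi$ and $\epsilon_n$, and put
$$u=\sum_{n\geq1}2^{-n}\chi_nu_n:X\to[0,1]^2.$$
Let $A$ be a fiber of $\pi$ with $s$ points. Take $n$ such that their pairwise distances are $\geq1/n$, and $0\leq z<L_n$ such that $A+z$ meets $W_n$.
The set $A+z$ is again a fiber, so $\chi_n$ is a positive constant on it and the other $\chi_{n'}$ vanish on it.
Thus on $A+z$ the map $u$ is a constant positive multiple of $u_n$, and hence is not constant.
It follows that $\pi'=(\pi,u^\z)$ satisfies $\mult\pi'\leq s-1$.

The map $\pi'$ is equivariant and the $\chi_n$ are constant on its fibers. We can therefore perform this step successively for $s=r,r-1,\dots,P(r)+1$.
Let $h$ consist of the resulting maps $u$, completed by zero coordinates.
\black

\begin{proposition}
\label{store}
Let $(X,\z)$ have the marker property, $\mdim X=d<k$ and $r=[\frac{k}{k-d}]$. There is $N>2r$ with the following property.
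Let $O$ be a marker with $N$-sparse closure. Let $f=(f_1,\dots,f_k):X\to[0,1]^k$ be such that $a=\max f_1<1$, $f_1=a$ on $\overline O$, and
$f_1$ equals a constant $c_i$ on $\overline O+i$ for each $1\leq i\leq2r$.
Then $f$ is a uniform limit of maps $\psi:X\to[0,1]^k$ with $\mult\psi^\z\leq P(r)$.
\end{proposition}
{\bf Proof.}
Take $\eta$ from Proposition \ref{relative} and $N>2r$ with $(2r+1)/N<\eta$.
Since $\overline O$ has an $N$-sparse open neighborhood, Proposition \ref{relative} applies to $C=\bigcup_{0\leq i\leq2r}(\overline O+i)$.

Let $0<\delta<1-a$ and let $\beta$ be given by Proposition \ref{values} for $O$.
Take a map $g:X\to[0,1]^k$ with $\mult g^\z\leq r$ that is within $\delta/4$ of $(f_1+\delta\beta,f_2,\dots,f_k)$ and agrees with this map on $C$.
Outside $O$ we have $g_1\leq a+\delta/4$, so
$$W=\{g_1>a+\delta/2\}\subset O.$$
On every orbit $g_1$ takes all the values $a_n=a+\delta(1-4^{-n})$, $n\geq1$.
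Choose disjoint open intervals $J_n\subset(a+\delta/2,a+\delta)$ with $a_n\in J_n$, and put $\chi_n(x)=\dist(g_1(x),\re\setminus J_n)$.
Proposition \ref{all-scales} applies to $\pi=g^\z$ and these $\chi_n$. It gives $h=(h_1,\dots,h_{2r}):X\to[0,1]^{2r}$ vanishing outside $W$, with
$$\mult(g^\z,h^\z)\leq P(r).$$
Define $\psi_j=g_j$ for $j>1$ and
$$\psi_1(x)=g_1(x)+\frac{\delta}{4}\sum_{i=1}^{2r}h_i(x-i).$$
The sets $W,W+1,\dots,W+2r$ are disjoint, and the $i$-th summand vanishes outside $W+i$.
For $1\leq i\leq2r$ we have $g_1=c_i\leq a$ on $W+i$, and therefore $\psi_1\leq a+\delta/4$ there.
So $\psi$ takes values in $[0,1]^k$, it is within $2\delta$ of $f$, and
\begin{equation}
\label{recognize}
\{\psi_1>a+\delta/2\}=W.
\end{equation}

Suppose that $\psi^\z(x)=\psi^\z(y)$. By (\ref{recognize}) the points $x$ and $y$ visit $W$ at the same times.
Fix $z\in\z$. Either $x+z$ and $y+z$ lie in the same set $W+i$, $1\leq i\leq2r$, where $g_1=c_i$, or both lie outside all these sets, where $g_1=\psi_1$.
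In both cases $g(x+z)=g(y+z)$.
Moreover, $h$ vanishes outside $W$, while $h_i(w)=\frac4\delta(\psi_1(w+i)-c_i)$ for $w\in W$. Hence $h(x+z)=h(y+z)$ as well.

Thus every fiber of $\psi^\z$ lies in a fiber of $(g^\z,h^\z)$, and $\mult\psi^\z\leq P(r)$.
\black

\noindent{\bf Proof of Theorem \ref{marker}.}
Apply Proposition \ref{store} to $f=0$ and any marker with $N$-sparse closure, and note that $P(r)=P(\frac{k}{k-d})$.
\black

\noindent{\bf Proof of Theorem \ref{main}.}
If $X$ is finite, almost every $f$ is injective. So let $X$ be infinite; then it has the marker property. Let $r$ and $N$ be as in Proposition \ref{store}.
The maps with $\mult f^\z\leq P(r)$ form a $G_\delta$ set, and we have to show that this set is dense.
It is enough to approximate a map $f$ with $a=\max f_1<1$.

Choose $w\in X$ with $f_1(w)=a$, and let $\delta>0$. Let $O$ be an open neighborhood of $w$ so small that $\overline O$ is $N$-sparse and
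$|f_1-f_1(w+i)|<\delta$ on $\overline O+i$ for $0\leq i\leq2r$. By minimality $O$ is a marker.
By Tietze's theorem there is a map $X\to[0,a]$ within $\delta$ of $f_1$ that equals $f_1(w+i)$ on $\overline O+i$ for all these $i$.
Replacing $f_1$ by it, we get a map within $\delta$ of $f$ to which Proposition \ref{store} applies.
\black

\noindent{\bf Example.}
Minimality in Theorem \ref{main} cannot be replaced by the marker property.
Let $r\geq2$, let $\Omega$ be the $r$-adic odometer, and let $c$ be the center of $[0,1]^k$. Consider the subsystem
$$X=\{(\omega,x)\in\Omega\times([0,1]^k)^\z:\ x_z=c\text{ whenever }\omega+z\equiv0\bmod r\}$$
of the product. It inherits the marker property from $\Omega$. By (M1) and (M2) its mean dimension is $d=k(r-1)/r$, so $\frac{k}{k-d}=r$.

Let $f(\omega,x)=x_0+e(\omega,x)$ be any map to $[0,1]^k$ with $\|e\|<1/4$.
The tuples of points $y_i=(i,x^i)\in X$, $0\leq i<r$, form a compact convex set. For $z\in\z$ let $i(z)$ be the index with $i(z)+z\equiv0\bmod r$.
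Replacing every $x^i_z$ by $c+e(y_{i(z)}+z)-e(y_i+z)$ defines a map of this set to itself, which has a fixed point by the Schauder--Tychonoff theorem.
At a fixed point $f(y_i+z)=c+e(y_{i(z)}+z)$ does not depend on $i$.
So $\mult f^\z\geq r$ on a non-empty open set of maps $f$, whether or not $r$ is a prime power.

\section{Proof of Theorem \ref{sharp}}
\label{proof-sharp}

For $d=0$ a single point will do, so let $0<\rho=d/k<1$. Put $s=P(\frac{k}{k-d})$. Then $s(k-d)\leq k$, that is,
\begin{equation}
\label{threshold}
sd\geq(s-1)k.
\end{equation}
Let $T$ be the star made of $2s-1$ unit segments (legs) with a common end $o$, with the path metric, and let $K=T^k$.
A point $x\in K^\z$ has coordinates $x_{z,j}\in T$, where $z\in\z$ and $1\leq j\leq k$. We use the shift $(x+z)_u=x_{u+z}$ and the metric
$$\dist(x,y)=\sum_{z,j}2^{-|z|}\dist(x_{z,j},y_{z,j}).$$
The following proposition is a version of the construction in \cite{lw,lt}.

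\begin{proposition}
\label{subshift}
There are a minimal subshift $X\subset K^\z$ with $\mdim X=d$, a point $x^*\in X$, integers $N_n$ and sets $I_n\subset\{0,\dots,N_n-1\}$, $n\geq0$, such that

{\rm(i)} $|I_n|\geq\rho N_n+n$;

{\rm(ii)} $x^*_{z,j}=o$ for all $z\in I_n$ and all $j$, and every point of $K^\z$ that agrees with $x^*$ outside $I_n$ belongs to $X$.
\end{proposition}
{\bf Proof.}
We build words $w_n$ of length $N_n$ over the alphabet $K\cup\{*\}$. A {\bf filling} of a word is obtained by replacing each $*$, independently, by a point of $K$.
Let $I_n$ be the set of the positions of $*$ in $w_n$, let $\rho_n=|I_n|/N_n$, and let $B_n\subset K^{N_n}$ be the set of the fillings of $w_n$.

Start with $w_0=*$. Suppose that $w_n$ is given and $\rho_n>\rho$. Let $v_n$ be the concatenation of the elements of a finite subset of $B_n\times B_n$
that is $2^{-n}$-dense in the maximum metric. Put
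$$w_{n+1}=w_n^{\,a}\,v_n^{\,b}\,w_n^{\,a},$$
where the exponents $a,b\geq1$ denote repetition. The number $\rho_{n+1}$ depends only on $b/a$, and its possible values are dense in $(0,\rho_n)$.
Choose $b/a$ so that $\rho<\rho_{n+1}<\rho+2^{-n}$. Then multiply $a$ and $b$ by a large integer to get $(\rho_{n+1}-\rho)N_{n+1}\geq n+1$. This gives (i).

Let $X_n$ consist of all the shifts of the two-sided concatenations of elements of $B_n$. These are closed invariant sets with $X_{n+1}\subset X_n$. Put $X=\bigcap_nX_n$.
Since $w_{n+1}$ begins and ends with $w_n$, there is a two-sided word $w$ that reads $w_nw_n$ on $[-N_n,N_n)$ for every $n$.
For each $n$ it is a concatenation of copies of $w_n$ and elements of $B_n$, so all its fillings lie in $X$.
Filling every $*$ with $(o,\dots,o)$ gives a point $x^*$ satisfying (ii).

Let $x,y\in X$. Any subword of $x$ of length $N_n$ is a subword of an element of $B_n\times B_n$, and $y$ contains $v_n$.
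So on any prescribed window of length $N_n$ some shift of $y$ is $2^{-n}$-close to $x$. As $N_n\to\infty$, the system $X$ is minimal.

The projection of $X_n$ to a window of length $l$ is a finite union of polyhedra of dimension at most $k|I_n|(l/N_n+2)$.
Apply (M1) to the projection to $[-c,q+c)$, with $c$ depending only on $\epsilon$. This gives $\mdim X\leq k\rho_n$ for every $n$, so $\mdim X\leq d$.
On the other hand, by (ii) the coordinates $x_{z,j}$, $z\in I_n$, can run independently over one leg. So (M2) gives $D(1,N_n)\geq k|I_n|\geq dN_n$,
and $\mdim X=d$.
\black

\noindent{\bf Proof of Theorem \ref{sharp}.}
Take $X$ from Proposition \ref{subshift} and an equivariant map $F=f^\z:X\to([0,1]^k)^\z$. We must find $s$ distinct points in one fiber.
We may assume that $s\geq2$ and that all the fibers of $F$ are finite. Fix a metric on $([0,1]^k)^\z$.

For $0<t\leq1$ let $X^t$ be the closed set of the points $x\in X$ with $\dist(x_{0,j},o)=t$ for some $j$.
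A finite set meets only finitely many $X^t$, so the complements of the compact sets $F(X^t)$ form an open cover of $F(X)$.
A Lebesgue number of this cover gives $\sigma>0$ and, for each $y\in X$, a number $t(y)\in(0,1]$ such that
\begin{equation}
\label{amplitude}
\dist(F(x),F(y))\geq\sigma\quad\text{for all }x\in X^{t(y)}.
\end{equation}

Fix an integer $L\geq1$, and put $I=I_{2L}$, $N=N_{2L}$, $m=k|I|$ and $n=k(N+2L)$. By (i) and (\ref{threshold}),
$$sm\geq sdN+2skL>(s-1)k(N+2L)=(s-1)n.$$
Index the $m$ matrices of a point $\lambda\in E(s,m)$ by the pairs $(z,j)$ with $z\in I$, $1\leq j\leq k$, and index their columns by the legs of $T$.
For $1\leq i\leq s$ define a point $x_i(\lambda)$ that agrees with $x^*$ outside $I$ as follows.
If the $i$-th row of the matrix $(z,j)$ is zero, the coordinate $(z,j)$ of $x_i(\lambda)$ is $o$.
Otherwise the row has a single non-zero entry $\mu$, and this coordinate is the point at distance $\mu\,t(x^*+z)$ from $o$ on the leg indexing the column of $\mu$.

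By (ii) we have $x_i(\lambda)\in X$. These points depend continuously on $\lambda$, and permuting the rows permutes them.
Apply Proposition \ref{coincidence} to the map $E(s,m)\to(\re^n)^s$ whose $i$-th component is
$$\big(f(x_i(\lambda)+u)\big)_{-L\leq u<N+L}.$$
We get $\lambda$ for which all the $s$ components coincide. Some entry of $\lambda$ equals $1$.
Let it belong to the matrix $(z,j)$; after permuting the rows we may assume that it is in the first row.
Put $y=x^*+z$ and $y_i=x_i(\lambda)+z$. Then:

\smallskip
(a) $f(y_1+u)=\dots=f(y_s+u)$ for $|u|\leq L$;

(b) $\dist(F(y_1),F(y))\geq\sigma$;

(c) $\dist(y_i,y_{i'})=\dist(y_i,y)+\dist(y,y_{i'})$ for $i\neq i'$.
\smallskip

\noindent
Property (a) holds because $0\leq z<N$. Property (b) follows from (\ref{amplitude}), since $y_1\in X^{t(y)}$.
Property (c) is checked in each coordinate. Outside $I$ the points $x_i(\lambda)$, $x_{i'}(\lambda)$ and $x^*$ agree.
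In a coordinate over $I$ the point $x^*$ is at $o$, and the other two either lie on different legs or one of them is at $o$, because no column has two non-zero entries.

Now let $L\to\infty$ and pass to a subsequence along which the tuples $(y,y_1,\dots,y_s)$ converge in $X^{s+1}$.
Since $\sigma$ does not depend on $L$, the limit tuple satisfies (b) and (c), and it satisfies (a) for all $u\in\z$.
Hence $F(y_1)=\dots=F(y_s)\neq F(y)$. In particular no $y_i$ equals $y$, and then (c) shows that $y_1,\dots,y_s$ are distinct.
So $F$ has a fiber with at least $s=P(\frac{k}{k-d})$ points.
\black

\end{document}
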